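\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}

\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\spn#1{\langle #1\rangle}

\begin{document}

\title{Surfaces with two circles through each point: \\ parametrization by counting conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Skopenkov and Krasauskas proved that an analytic surface in a sphere with two noncospheric circular arcs through every point is, under a finiteness assumption, parametrized by a Pythagorean tuple of biquadratic real polynomials. We give a short proof of this theorem. It is based on counting the linear conditions needed for a polynomial to vanish on a union of circles. It uses neither resolution of singularities, nor divisors, nor the classification of surfaces.
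\end{abstract}

\section{Introduction}

This paper is about surfaces swept out by circles in two different ways. In Euclidean space, straight lines count as circles. Our aim is a simple proof of the theorem of Skopenkov and Krasauskas which turns the search for such surfaces into an equation in polynomials.

The classical examples are the Darboux cyclides, among them the torus; see \cite{PSS}. Schicho \cite{Schicho} classified the complex surfaces swept out by conics in several ways. Following his approach, Skopenkov and Krasauskas obtained the theorem in question as the main result of \cite[Corollary~1.6]{SK15}, and used it to find all such surfaces in $\R^3$ \cite[Theorems~1.1 and~1.2]{SK19}. Higher dimensions were treated by Koll\'ar \cite{Kollar} and Lubbes \cite{Lubbes}, and isotropic circles by Morozov \cite{Morozov}. Recently Frischauf, Lubbes, and Schr\"ocker \cite{FLS} gave another proof of the classification in $\R^3$, which also starts from Schicho's results.

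Let us state the theorem. An \emph{analytic surface} is the image of a connected open subset of $\R^2$ under an injective real analytic immersion. An arc \emph{depends analytically} on a point of the surface if it is given by a real analytic map from the surface to the space of circular arcs. Two arcs are \emph{cospheric} if some $2$-dimensional sphere or plane contains both. We write $\R_{22}$ for the set of real polynomials in $u,v$ of degree at most $2$ in each variable. The unit sphere in $\R^n$ is $S^{n-1}$, and $x_0:\dots:x_n$ stands for the point $(x_1,\dots,x_n)/x_0$.

\begin{thm}[Skopenkov--Krasauskas]\label{main}
Let $\Phi$ be an analytic surface in $S^{n-1}$ (respectively, in $\R^n$). Suppose that every point of $\Phi$ lies on two noncospheric circular arcs which are contained in $\Phi$ and depend analytically on the point. Suppose that for some point $O\in\Phi$ the circular arcs in $\Phi$ through $O$ lie on finitely many circles. Then there are $X_0,\dots,X_n\in\R_{22}$ with
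\begin{equation}\label{eq-sphere}
X_1^2+\dots+X_n^2=X_0^2
\end{equation}
(respectively, with $X_1^2+\dots+X_n^2=X_0Y$ for some $Y\in\R_{22}$) such that
\begin{equation}\label{eq-param}
(u,v)\mapsto X_0(u,v):\dots:X_n(u,v)
\end{equation}
maps an open subset of $\R^2$ bijectively onto $\Phi$ minus an analytic subset of dimension at most~$1$.
\end{thm}

In \cite{SK15,SK19} finiteness is assumed on a dense set of points. One point suffices for our proof.

The whole difficulty is to show that, after complexification, a general point of the surface lies on just \emph{one} curve of each family. In \cite[Section~3]{SK15} this is done on a desingularization of the surface. The argument uses the Noether--Enriques theorem, the Enriques criterion for ruled surfaces, elimination of indeterminacy, the L\"uroth theorem, and the coincidence of numerical and linear equivalence on rational surfaces. One must also carry the finiteness assumption over from real circles to complex conics.

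We replace all this by the following argument. If a general point lies on two curves of a family, then two general curves of the family meet. Counting linear conditions then shows that the surface has degree at most $4$. So a hyperplane through one circle cuts out a second circle, and finiteness at $O$ forces a fixed circle to be cospheric with the whole family. As the curves of the family meet each other, the surface lies in a $2$-dimensional sphere, a contradiction. The three textbook facts used are stated at the start of Section~\ref{sec-alg}. The complex theorem on conics \cite[Theorem~1.5]{SK15}, an intermediate step of the original proof, is neither used nor reproved.

Several ingredients are known. The local net of circles (Lemma~\ref{l-net}) and the passage from two pencils to a parametrization (Section~\ref{sec-param}) follow \cite{Schicho} and \cite[Lemmas~3.1, 3.9, 3.11]{SK15}. Spreading the vanishing of a polynomial along a grid of curves is a classical argument for doubly ruled surfaces, applied to arbitrary curves by Guth and Zahl \cite[Section~11]{GZ}. Varieties covered by curves of small degree are studied by similar counts in \cite{Hwang,PR}. The bound in Lemma~\ref{l-degree} is the one which the Hodge index theorem would give on a smooth model, and cutting out a second circle is the usual way to pair the families of circles on a cyclide \cite{PSS}. What we add is that these elementary devices are enough for Theorem~\ref{main}.

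\section{Algebraicity results}\label{sec-alg}

In this section we include the surface in a complex algebraic surface, and its circles in two algebraic families. Until the last paragraph of the proof of Theorem~\ref{main}, $\Phi\subset S^{n-1}$ and $O$ are as in the theorem.

Let $P^n$ be complex projective space. Varieties are complex and quasiprojective, and for them the words ``open'', ``closed'', ``dense'' refer to the Zariski topology. A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty open subset. We use the following facts.

\begin{itemize}
\item[(F1)] \emph{Hilbert polynomial} \cite[Theorem~I.7.5 and the definition after it]{Hartshorne}. Let $V\subset P^n$ be closed and irreducible, of dimension $r$. Let $h_V(d)$ be the codimension of the forms vanishing on $V$ in the space of all forms of degree $d$. Then $h_V(d)=\deg V\cdot d^r/r!+O(d^{r-1})$.

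\item[(F2)] \emph{B\'ezout's theorem} \cite[Theorems~I.7.2 and~I.7.7]{Hartshorne}. If a hyperplane $H$ does not contain such a $V$, then the irreducible components of $V\cap H$ have dimension $r-1$, and the sum of their degrees is at most $\deg V$.

\item[(F3)] \emph{General fibers} \cite[Theorem~3.16, Proposition~7.16, Theorem~11.12]{Harris}. Let $V\to W$ be a regular map of irreducible varieties with dense image. Then a general fiber is nonempty of dimension $\dim V-\dim W$. It is a single point if and only if the map is birational.
\end{itemize}

We also use the identity theorem in the following form. For a real analytic map of a connected manifold to a variety, the closure of the image is irreducible, and the image of any nonempty open subset of the manifold is dense in this closure.

Let $Q\subset P^n$ be the quadric $x_1^2+\dots+x_n^2=x_0^2$. Angle brackets denote the projective span. By a \emph{conic} we mean a smooth curve of degree $2$ cut out on $Q$ by a plane, so that $\alpha=\spn{\alpha}\cap Q$ for each conic $\alpha$. Conics form an open subset of the Grassmannian of planes. We identify each circle in $S^{n-1}$ with the conic containing it. Two distinct conics have at most $2$ common points. A conic has a quadratic parametrization by $P^1$, hence
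\begin{equation}\label{eq-vanish}
\text{\emph{a form of degree $d$ vanishing at $2d+1$ points of a conic vanishes on it.}}
\end{equation}
Two conics are \emph{cospheric} if their span has dimension at most $3$, that is, if their planes share a line. For circles this agrees with the previous definition. It is a closed condition on a conic to be cospheric with a given conic, or to lie in a given closed subset of $P^n$.

\begin{lem}\label{l-net}
There are an analytic chart $P(s,t)$ on $\Phi$, where $|s|,|t|<\epsilon$ and $P(0,0)=O$, and analytic families of circles $\alpha_t$, $\beta_s$ such that $\alpha_t$ and $\beta_s$ are noncospheric and $\alpha_t\cap\beta_s=\spn{\alpha_t}\cap\spn{\beta_s}=\{P(s,t)\}$ for all $s,t$.
\end{lem}

\begin{proof}
Let $\alpha^p$, $\beta^p$ be the circles of the two given arcs through $p\in\Phi$. They are not tangent at $p$, because tangent circles are cospheric. Parametrize $\alpha^O$ and $\beta^O$ by arc length as $a(s)$ and $b(t)$, with $a(0)=b(0)=O$. Put $\alpha_t:=\alpha^{b(t)}$ and $\beta_s:=\beta^{a(s)}$.

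Send a small pair $(x,t)$ to the point of $\alpha_t$ at signed arc length $x$ from $b(t)$. This is an analytic map to $\Phi$.\footnote{The circles cannot leave the sheet of $\Phi$ through $O$, even if $\Phi$ is not embedded. Indeed, let $g(p,x)$ be the point of $\alpha^p$ at signed arc length $x$ from $p$, for $p$ near $O$. The analytic map $g$ takes a nonempty open set into $\Phi$, so its rank is at most $2$ everywhere. Since $g(p,0)=p$, by the constant rank theorem $g$ takes a neighborhood of $(O,0)$ into that sheet.} Its partial derivatives at the origin are $\pm a'(0)$ and $b'(0)$, so it is a local chart. Thus $t$ is an analytic function on $\Phi$ near $O$, with $dt\ne0$, whose level curves lie on the circles $\alpha_t$. In the same way we get a function $s$ for the circles $\beta_s$. The differentials $ds$ and $dt$ have different kernels at $O$, so $(s,t)$ are local coordinates. The point $P(s,t)$ with these coordinates lies on both $\alpha_t$ and $\beta_s$. For small $s,t$ these circles are noncospheric by continuity, so their planes have no other common point.
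\end{proof}

Let $S\subset Q$ be the Zariski closure of $\Phi$. Let $\A$ and $\B$ be the closures of $\{\alpha_t\}$ and $\{\beta_s\}$ in the variety of conics. By the identity theorem $S$, $\A$, $\B$ are irreducible, and the points $P(s,t)$ are dense in $S$. The circles $\alpha_t$ are distinct, because they meet $\beta_0$ at distinct points. So $\dim\A\ge1$. Each $\alpha_t$ has an arc in $\Phi$ and hence lies in $S$. Therefore all conics of $\A$ lie in $S$. Here and below, whatever is proved for $\A$ holds for $\B$ by symmetry.

\begin{lem}\label{l-surface}
The variety $S$ is a surface and lies in no $3$-dimensional subspace. Any closed subset of $P^n$ containing a general conic of $\A$ contains $S$.
\end{lem}

\begin{proof}
Choose $2d+1$ distinct values $s_i$ and $2d+1$ distinct values $t_j$. By \eqref{eq-vanish}, a form of degree $d$ vanishing at all the points $P(s_i,t_j)$ vanishes on each $\alpha_{t_j}$. By \eqref{eq-vanish} again it vanishes on every $\beta_s$, and hence on $S$. Thus $h_S(d)\le(2d+1)^2$, and $\dim S\le 2$ by (F1). Equality holds because $S$ contains infinitely many conics.

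The noncospheric conics $\alpha_0,\beta_0\subset S$ span a $4$-dimensional subspace. Finally, a closed set containing a general conic of $\A$ contains all conics of $\A$, hence all the points $P(s,t)$, hence $S$.
\end{proof}

\section{Uniqueness results}\label{sec-unique}

In this section we show that a general point of $S$ lies on exactly one conic of $\A$ (Lemma~\ref{l-unique}).

Put $k:=\dim\A$ and
$$
I:=\{(\alpha,p)\in\A\times S: p\in\alpha\},\qquad \pi\colon I\to S,\quad \pi(\alpha,p):=p.
$$
The variety $I$ is irreducible of dimension $k+1$: by (F3) one of its components contains $\{\alpha\}\times\alpha$ for a general $\alpha\in\A$, and then for every $\alpha\in\A$ by continuity. The image of $\pi$ contains all the points $P(s,t)$, so it is dense.

Call a conic $\alpha\in\A$ \emph{crossing} if for each finite set $F\subset P^n$ a general conic of $\A$ meets $\alpha\setminus F$.

\begin{lem}\label{l-crossing}
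If $\pi$ is not birational, then a general conic of $\A$ is crossing.
\end{lem}

\begin{proof}
By (F3) there is a nonempty open set $U\subset S$ over which the fibers of $\pi$ have dimension $k-1$ and contain more than one point. A general conic $\alpha\in\A$ meets $U$ by Lemma~\ref{l-surface}. Fix such an $\alpha$ and a finite set $F$. Consider the curve $C:=(\alpha\cap U)\setminus F$ and the variety
$$
J:=\{(\alpha',p)\in I:\ \alpha'\ne\alpha,\ p\in C\}.
$$
All fibers of $J\to C$ are nonempty of dimension $k-1$, so $J$ has a component of dimension $k$ by (F3). The fibers of $J\to\A$ are finite, because distinct conics have at most $2$ common points. By (F3) the image of that component contains a nonempty open subset of $\A$. Every conic in this subset meets $\alpha\setminus F$.
\end{proof}

The next count is the key step.

\begin{lem}\label{l-degree}
If a general conic of $\A$ is crossing, then $\deg S\le4$.
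\end{lem}

\begin{proof}
We choose distinct crossing conics $\gamma_0,\gamma_1,\ldots\in\A$ one by one. Given $\gamma_0,\dots,\gamma_{j-1}$, let $F$ be the finite set of points lying on at least two of them. A general conic of $\A$ meets each of them outside $F$. Hence
\begin{equation}\label{eq-points}
\text{\emph{a general conic of $\A$ has at least $j$ distinct points in $\gamma_0\cup\dots\cup\gamma_{j-1}$.}}
\end{equation}
Take for $\gamma_j$ a new crossing conic with this property.

If a form of degree $d$ vanishes on $\gamma_0,\dots,\gamma_{j-1}$, where $j\le 2d$, then it already has $j$ zeros on $\gamma_j$. By \eqref{eq-vanish}, another $2d+1-j$ linear conditions make it vanish on $\gamma_j$. Once it vanishes on $\gamma_0,\dots,\gamma_{2d}$, it vanishes on a general conic of $\A$, by \eqref{eq-vanish} and \eqref{eq-points} for $j=2d+1$. Then it vanishes on $S$ by Lemma~\ref{l-surface}. Therefore
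$$
h_S(d)\le(2d+1)+2d+\dots+1=2d^2+3d+1.
$$
On the other hand, $h_S(d)=\deg S\cdot d^2/2+O(d)$ by (F1). So $\deg S\le4$.
\end{proof}

The finiteness assumption enters only in the following lemma.

\begin{lem}\label{l-cospheric}
If $\deg S\le 4$, then some circle is cospheric with all conics of $\A$.
\end{lem}

\begin{proof}
Suppose not. Let $\omega_1,\dots,\omega_m$ be all the circles having an arc in $\Phi$ through $O$. They include $\alpha_0$ and $\beta_0$. For each $i$ the conics cospheric with $\omega_i$ form a proper closed subset of $\A$. Since $\A$ is irreducible and $\{\alpha_t\}$ is dense in it, some $\alpha_t$ is cospheric with none of the $\omega_i$. In particular $t\ne0$, and $O\notin\alpha_t$ because $\alpha_t$ meets $\beta_0$ only at $P(0,t)$.

The real $3$-dimensional subspace $\spn{\alpha_t,O}$ contains none of the $\omega_i$. Hence it lies in a real hyperplane $H$ containing none of the $\omega_i$, because a real vector space is not a finite union of proper subspaces.

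The hyperplane $H$ meets the circle $\beta_0\not\subset H$ at two distinct points $O$ and $P(0,t)$. So it is transversal to $\beta_0$ at $O$, and hence to $\Phi$. By the implicit function theorem $\Phi\cap H$ contains a regular analytic arc $\delta$ through $O$. The Zariski closure $\overline\delta$ is infinite and irreducible, so it is a component of the curve $S\cap H$. The conic $\alpha_t$ is another component, since $O\notin\alpha_t$. By (F2) we get $\deg\overline\delta\le4-2=2$.

Take three distinct points of $\delta$. By (F2) every hyperplane through them contains $\overline\delta$, so $\delta$ lies in the real plane they span. Thus $\delta\subset S^{n-1}$ is a circular arc in $\Phi$ through $O$. Its circle is one of the $\omega_i$ and lies in $H$, a contradiction.
\end{proof}

\begin{lem}\label{l-unique}
There are a nonempty open set $U\subset S$ and regular maps $A\colon U\to\A$, $B\colon U\to\B$ such that $A(p)$ is the only conic of $\A$, and $B(p)$ is the only conic of $\B$, passing through $p\in U$.
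\end{lem}

\begin{proof}
By (F3) and symmetry it suffices to show that $\pi$ is birational. Suppose it is not. By Lemmas~\ref{l-crossing}--\ref{l-cospheric} there are a circle $\omega$ cospheric with all conics of $\A$ and a crossing conic $\alpha\ne\omega$. The subspace $L:=\spn{\alpha,\omega}$ is $3$-dimensional.

A general conic $\alpha'\in\A$ meets $\alpha$ at a point $q$ outside the finite set $\alpha\cap\omega$. Since $\spn{\omega}\cap Q=\omega$, we have $q\notin\spn{\omega}$. The plane $\spn{\alpha'}$ contains $q$ and a line of $\spn{\omega}$, so it is spanned by them and lies in $L$. By Lemma~\ref{l-surface} we get $S\subset L$, which the same lemma forbids.
\end{proof}

\begin{exmp}
Lemma~\ref{l-unique} fails without the finiteness assumption. The Veronese embedding of the real projective plane in $S^4$ (see \cite{Kollar}) takes distinct lines to noncospheric circles. If the $\alpha_t$ are the images of the tangents to an ellipse, then $\pi$ has degree $2$. Here $\deg S=4$, so Lemma~\ref{l-degree} is sharp.
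\end{exmp}

\section{Parametrization results}\label{sec-param}

In this section we deduce Theorem~\ref{main} from Lemma~\ref{l-unique}. The required coordinates $u,v$ are simply rational parameters on one circle of each family.

\begin{lem}\label{l-birational}
After passing to a smaller rectangle and making analytic substitutions $s=s(u)$, $t=t(v)$, the chart $P$ extends to a birational map $X\colon\CC^2\dashrightarrow S$.
\end{lem}

\begin{proof}
Take $U,A,B$ from Lemma~\ref{l-unique}. Restrict $P$ to a rectangle mapped into $U$ and move the origin to its center; the point $O$ is no longer needed. By uniqueness, $A(P(s,t))=\alpha_t$ and $B(P(s,t))=\beta_s$.

Choose isomorphisms $a\colon P^1\to\alpha_0$ and $b\colon P^1\to\beta_0$, given by real quadratic polynomials, with $a(0)=b(0)=P(0,0)$. Near the origin take $u:=a^{-1}(P(s,0))$ and $v:=b^{-1}(P(0,t))$ as new coordinates, and relabel the circles accordingly. Then $P(u,0)=a(u)$ and $P(0,v)=b(v)$. For $p=P(u,v)$, Lemma~\ref{l-net} gives
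$$
p=\spn{A(b(v))}\cap\spn{B(a(u))},\qquad
a(u)=\spn{\alpha_0}\cap\spn{B(p)},\qquad
b(v)=\spn{A(p)}\cap\spn{\beta_0}.
$$
By Cramer's rule, the common point of two planes meeting in exactly one point depends rationally on the planes. So the first formula expresses $p$ rationally in terms of $(u,v)$, and the other two express $(u,v)$ rationally in terms of $p$. The small real pairs $(u,v)$ are Zariski dense in $\CC^2$, and the corresponding points $p$ are Zariski dense in $S$. Hence the formulae define mutually inverse rational maps between $\CC^2$ and $S$.
\end{proof}

\begin{lem}\label{l-biquadratic}
The map $X$ has the form \eqref{eq-param} with $X_0,\dots,X_n\in\R_{22}$.
\end{lem}

\begin{proof}
Each affine coordinate of $X$ is a rational function $f/g$ taking real values on an open subset of $\R^2$. It equals $f\overline g/(g\overline g)$, where the bar conjugates the coefficients. Here the numerator and the denominator are real on that subset, so they have real coefficients. Clearing denominators and cancelling the greatest common divisor, we write $X=X_0:\dots:X_n$ with coprime real polynomials. They remain coprime over $\CC$, so they have finitely many common zeros in $\CC^2$.

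Let $m$ be their maximal degree in $u$. For all but finitely many small real $v$, the polynomials $X_i(\cdot,v)$ have maximal degree $m$ and no common root, and the map $X(\cdot,v)$ is injective outside a finite subset of $\CC$. The last property holds because $X$ is birational. Fix such a $v$. The map $X(\cdot,v)$ takes values in $\alpha_v$, because it does so for small real $u$. Let $c\colon P^1\to\alpha_v$ be a quadratic parametrization. The rational function $\mu:=c^{-1}\circ X(\cdot,v)$ is injective outside a finite set, hence fractional-linear. So $X(\cdot,v)=c\circ\mu$ can be given by polynomials of degree at most $2$. Since the $X_i(\cdot,v)$ have no common root, $m\le2$. The degree in $v$ is bounded in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi\subset S^{n-1}$. The polynomials of Lemma~\ref{l-biquadratic} satisfy \eqref{eq-sphere} because $S\subset Q$. The birational map $X$ restricts to an isomorphism between nonempty Zariski open sets $V\subset\CC^2$ and $W\subset S$. Shrinking them, we may assume that $V$ contains no common zero of the $X_i$ and is invariant under complex conjugation. Since $\Phi$ is connected and Zariski dense in $S$, the set $\Phi\setminus W$ is an analytic subset of $\Phi$ of dimension at most $1$.

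Each $p\in\Phi\cap W$ equals $X(w)$ for a unique $w\in V$. As $X(\overline w)=\overline p=p$, the pair $w$ is real. The resulting analytic map $\Phi\cap W\to\R^2$, $p\mapsto w$, has the left inverse $X$. So it is a local diffeomorphism, and its image is open in $\R^2$. The map \eqref{eq-param} takes this image bijectively onto $\Phi\cap W$, as required.

Now let $\Phi\subset\R^n$. Inverse stereographic projection preserves circles and cosphericity, so it takes $\Phi$ to a surface in $S^n$ satisfying the assumptions. Let $Z_0:\dots:Z_{n+1}$ be the parametrization of that surface just obtained. Projecting back, we get \eqref{eq-param} with $X_0:=Z_0-Z_{n+1}$ and $X_i:=Z_i$ for $1\le i\le n$. Then $X_1^2+\dots+X_n^2=X_0Y$ for $Y:=Z_0+Z_{n+1}\in\R_{22}$.
\end{proof}

We end with a question. Is there an equally short proof of the complex theorem \cite[Theorem~1.5]{SK15}? The argument of Section~\ref{sec-unique} does not apply to surfaces in $P^3$, where the planes of any two conics share a line.

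\begin{thebibliography}{99}

\bibitem{FLS} J. Frischauf, N. Lubbes, H.-P. Schr\"ocker, \emph{Bivariate quaternionic factorizations and surfaces that decompose into two circles}, preprint (2026), arXiv:2608.11887.

\bibitem{GZ} L. Guth, J. Zahl, \emph{Algebraic curves, rich points, and doubly-ruled surfaces}, arXiv:1503.02173.

\bibitem{Harris} J. Harris, \emph{Algebraic geometry. A first course}, Grad. Texts in Math. 133, Springer, 1992.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{Hwang} J.-M. Hwang, \emph{A bound on the number of curves of a given degree through a general point of a projective variety}, arXiv:math/0407311.

\bibitem{Kollar} J. Koll\'ar, \emph{Quadratic solutions of quadratic forms}, arXiv:1607.01276.

\bibitem{Lubbes} N. Lubbes, \emph{Surfaces that are covered by two pencils of circles}, arXiv:1302.6710.

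\bibitem{Morozov} E. Morozov, \emph{Surfaces containing two isotropic circles through each point}, arXiv:2002.01355.

\bibitem{PR} L. Pirio, F. Russo, \emph{On projective varieties $n$-covered by curves of degree $\delta$}, arXiv:1109.3566.

\bibitem{PSS} H. Pottmann, L. Shi, M. Skopenkov, \emph{Darboux cyclides and webs from circles}, Comput. Aided Geom. Design 29 (2012), 77--97.

\bibitem{Schicho} J. Schicho, \emph{The multiple conical surfaces}, Beitr\"age Algebra Geom. 42 (2001), 71--87.

\bibitem{SK15} M. Skopenkov, R. Krasauskas, \emph{Surfaces containing two circles through each point and Pythagorean 6-tuples}, preprint (2015), arXiv:1503.06481.

\bibitem{SK19} M. Skopenkov, R. Krasauskas, \emph{Surfaces containing two circles through each point}, Math. Ann. 373 (2019), 1299--1327; updated version: arXiv:1512.09062.

\end{thebibliography}

\end{document}
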